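# Permanent and transient chimera states from trapping in chaotic repellers: exact thresholds and lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings of transiently chaotic units can form chimera states whose incoherent domain is trapped near a nonattracting chaotic set. These states have been observed numerically, as transients. We give a rigorous theory for a class of piecewise linear units, each with a chaotic repeller and a fixed point attracting almost every orbit. A necessary and sufficient condition, valid for every network size and coupling range, decides whether the trapping lasts forever. When it holds, the chimera is an attractor with one positive Lyapunov exponent per incoherent unit. At weak coupling, the incoherent domain follows a Markov process with explicit rates. For transient chimeras of width $L$, this yields the lifetime distribution, the exponential growth rate of the mean lifetime, and the abrupt termination. The optimal coupling range is asymptotically equal to $L$.

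> An isolated unit leaves its chaotic repeller through a small opening in its state space. In a network, the neighbors of the unit change the size of this opening. Depending on where the regular attractor lies, either the coherent neighbors close it completely, or the incoherent ones close it except during rare collective fluctuations. The first case produces a permanent chimera state, and the second a long-lived one whose lifetime can be calculated.

## I. Introduction

In a chimera state, a network of identical units divides into a coherent and an incoherent domain [1–3]. Whether this division survives in a finite network is a delicate question. Simulations of phase oscillators show chaotic transients that lengthen exponentially with the network size [4], and suggest persistent states for other coupling functions [5].

Medeiros, Omel'chenko, and Feudel [6] found chimeras in rings whose units have a periodic attractor and a nonattracting chaotic set. The coupling holds the incoherent units near this set, a mechanism identified in Ref. [7] and developed in Refs. [8,9]. The chimeras of Ref. [6] are all transient. They end either by abrupt synchronization ($S$-type) or by gradual desynchronization ($D$-type). Their lifetimes have exponential statistics, grow with the network size at fixed range, and peak at an intermediate coupling range. These findings are numerical.

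Long transients in map lattices were studied by Crutchfield and Kaneko [10]. Chaté and Manneville [11] introduced coupled open tent maps with a laminar phase, of which our units are relatives. Bardet and Fernandez [12] obtained rigorous escape rates when the coupling is too weak to change the symbolic dynamics. Rigorous results on chimeras concern, for example, populations of phase oscillators [13] and globally coupled maps [14,15]. We know of no earlier proof for the mechanism of Ref. [6].

In this paper, we keep the map network of Ref. [6] and take piecewise linear units. We prove that trapping can be permanent, and find the exact conditions on the coupling and on the width of the domain. For transient chimeras, we derive the lifetime law and locate the optimal coupling range. Our variation estimate follows Lasota and Yorke [16] and its lattice versions [17]. First-order escape rates and Markov limits for expanding maps were obtained in Refs. [18,19], and lattices with rare collisions were treated in Ref. [20]. Our argument is in the same spirit, but is self-contained.

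Section II introduces the network. Sections III and IV treat the synchronized state and the permanent chimeras. Section V derives the Markov process, Sec. VI analyzes the lifetimes, and Sec. VII concludes.

## II. Ring network of open piecewise linear maps

We consider $N\ge 2R+1$ units on a ring with coupling intensity $\sigma>0$ and range $R$:

$$
x_i^{t+1}=(1-\sigma)f(x_i^t)+\sigma h_i^t,\qquad h_i^t=\frac1{2R}\sum_{0<|j-i|\le R}f(x_j^t). \tag{1}
$$

Let $J=[-\ell,1]$, and let $T:J\to[0,1]$ be continuous. We assume that $J$ consists of finitely many intervals, called *branches*, each mapped affinely onto $[0,1]$. One branch is $[-\ell,0]$, we have $T(0)=T(1)=0$, and the smallest absolute slope is $s>2$. An example is $T(x)=4\,\mathrm{dist}(x,\tfrac12\mathbb Z)$ with $\ell=1/4$. For $0<\eta\le1$ and $a\notin J$, the unit is

$$
f(x)=\begin{cases}(1+\eta)T(x),&x\in J,\\ a,&x\notin J.\end{cases} \tag{2}
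$$

Without coupling, a uniform density on $[0,1]$ stays uniform and loses the fraction $\eta/(1+\eta)$ of its mass per step. Thus almost every orbit reaches the fixed point $a$. The remaining points of $[0,1]$ form a chaotic Cantor repeller whose gaps have length at most $\eta$.

We put $c=2+|a|$ and assume throughout that

$$
c\sigma<\min\{\ell,\mathrm{dist}(a,J)\},\qquad \gamma:=\frac{2}{(1-2\sigma)s}<1. \tag{3}
$$

In particular, $\sigma<1/4$. We call $A_t=\{i:x_i^t\in J\}$ the *active set*. It plays the role of the incoherent domain.

Since $|x_i^{t+1}-f(x_i^t)|\le c\sigma$, an inactive unit stays inactive and within $c\sigma$ of $a$. It moves exactly to $a$ if it has no active neighbor. An active unit satisfies $x_i^{t+1}\ge-c\sigma$, so it can leave $J$ only through the endpoint $1$.

While the active set is $A$, its coordinates evolve by

$$
F_A(x)=M_Af(x)+b_A,\qquad M_A=(1-\sigma)\mathrm{Id}+\sigma W_A .
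$$

Here $f$ acts on each coordinate, $W$ is the averaging matrix defining $h$, and $W_A$ is its restriction to $A$. Moreover, $(b_A)_i=\sigma a\,n_i(A)/2R$, where $n_i(A)$ counts the inactive neighbors of $i$. The Neumann series gives the entrywise bounds

$$
|M_A^{-1}|\le B:=\big((1-\sigma)\mathrm{Id}-\sigma W\big)^{-1},\qquad B\ge\mathrm{Id}. \tag{4}
$$

All row and column sums of $B$ equal $1/(1-2\sigma)$.

To follow random initial conditions, we use *ensembles*: finite collections of pieces $(A,g)$, where $g\ge0$ is a density on $J^A$ and the total mass is at most one. One time step has three stages:

1. Split each piece according to the branches containing its coordinates, and push it forward by $f$.
2. Push it forward by $y\mapsto M_Ay+b_A$.
3. Split it according to the new active set, and integrate out the coordinates that have left $J$.

Let $V_i(g)$ be the total variation of the measure $\partial_i g$, with $g$ extended by zero. For the ensemble at time $t$, let $m_t$ be the mass of the pieces with $A\ne\emptyset$, and set

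$$
V_t=\max_i\sum_{(A,g):\,i\in A}V_i(g).
$$

Discarding pieces, or adding up pieces with the same $A$, does not increase $V_t$. On each line, $g$ is bounded by half its variation. Hence, if $E$ meets every line in direction $i$ in length at most $u$,

$$
\int_E g\le \tfrac12u\,V_i(g). \tag{5}
$$

**Lemma 1.** *For all $N$ and $R$, $V_{t+1}\le\gamma(V_t+s\,m_t)$. Consequently, $V_t\le\gamma^tV_0+K_0$, where $K_0=\gamma s/(1-\gamma)$.*

*Proof.* For a function $\varphi\ge0$ of one variable and a branch $\Delta$,

$$
\mathrm{Var}(1_\Delta\varphi)\le2\,\mathrm{Var}_\Delta\varphi+\frac2{|\Delta|}\int_\Delta\varphi .
$$

Pushing forward divides the variation by the slope $(1+\eta)/|\Delta|\ge s$. Splitting and pushing forward in the other coordinates preserves the sum of the $V_i$. After stage 1, this sum is therefore at most $(2/s)V_t+2m_t$ for every $i$.

In stage 2, the chain rule and Eq. (4) bound the new $V_i(g)$ by $\sum_jB_{ji}V_j(g)$. This costs a factor $1/(1-2\sigma)$.

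In stage 3, restricting an integrable function to an interval does not increase its variation on $\mathbb R$. Splitting in, or integrating over, other coordinates does not increase the sum either. ∎

## III. Local and global stability of the synchronized state

The synchronized state $x_1=\dots=x_N=a$ is locally superstable, since every state with $A_t=\emptyset$ reaches it in one step. Its global stability depends on which active sets can survive.

The largest value of $(F_Ax)_i$ on $J^A$ is $1+\eta-\sigma n_i(A)(1+\eta-a)/2R$. Thus $F_A(J^A)\subset J^A$ exactly when

$$
\sigma\,n_i(A)\,(1+\eta-a)\ge2R\eta\quad\text{for all }i\in A. \tag{6}
$$

We call such a set *sealed*. For $a>1$, only the empty set is sealed. For $a<0$, Eq. (6) reads $n_i(A)\ge2R\sigma_c/\sigma$, where

$$
\sigma_c=\frac{\eta}{1+\eta-a}.
$$

**Theorem 1.** *A sealed active set never changes. For Lebesgue almost every initial condition, $A_t$ becomes sealed after finitely many steps. In particular, the synchronized state attracts almost every orbit if and only if either $a>1$, or $a<0$ and $\sigma<\sigma_c$.*

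The point to establish is that any opening, however small, is eventually found. Fix $A\ne\emptyset$, start from the uniform probability density on $J^A$, and keep only the pieces labeled $A$. At time $t$, each piece is constant on a convex polytope. This polytope is the affine image under $F_A^t$ of a *cylinder*, that is, a set of initial points with a common branch itinerary. Let $\Omega_A=F_A(J^A)$.

**Lemma 2.**

(i) *For every $\delta>0$ there is $u>0$ such that, at all times, the polytopes containing no cube of side $u$ carry mass at most $\delta$.*

(ii) *For every $u>0$ there is $n$ such that any open cube $Q\subset J^A$ of side $u$ has one of two properties. Either a subset of positive measure leaves $J^A$ within $n$ steps, or one of the first $n$ images of $Q$ contains the interior of $\Omega_A$.*

Cubes are always parallel to the axes.

*Proof.* (i) The volume of a convex body is at most its inradius times its surface area. For a polytope $P$, the area is at most $\sum_iV_i(1_P)$. If $P$ contains no cube of side $u$, its inradius is at most $u\sqrt{|A|}$. The mass in question is therefore at most $u|A|^{3/2}V_t$, and $V_t$ is bounded by Lemma 1.

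(ii) Each edge of $Q$ either contains a whole branch or meets at most two branches. Its image under $f$ thus contains an interval of length $\min\{su/2,1\}$. Since $\|M_A^{-1}\|_\infty\le1/(1-2\sigma)$, the set $F_A(Q)$ contains an open cube of side $\min\{u/\gamma,1-2\sigma\}$.

Repeat this step. If one of the cubes is not contained in $J^A$, the first alternative holds. Otherwise the side reaches $1-2\sigma>2/s$ after a bounded number of steps. Branches have length at most $1/s$, so every edge then contains a whole branch. The next image contains the interior of $\Omega_A$. ∎

*Proof of Theorem 1.* The first claim follows from Eq. (6). If $A$ is not sealed, $\Omega_A\setminus J^A$ has nonempty interior. By Lemma 2(ii), every cube of side $u$ loses positive measure within $n$ steps. This loss depends continuously on the position of the cube, so by compactness it has a positive lower bound.

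Suppose that the mass remaining in $J^A$ tends to $m_\infty>0$, and apply Lemma 2(i) with $\delta=m_\infty/2$. At every time, polytopes of total mass at least $m_\infty/2$ lose a fixed fraction of their mass within $n$ steps. This contradicts convergence. Hence almost every point leaves $J^A$.

Each time step preserves absolute continuity in the active coordinates, so the argument applies again to the smaller active set. Finally, a nonempty sealed set exists exactly when $a<0$ and $\sigma\ge\sigma_c$. The initial conditions with that active set have positive measure and never synchronize. ∎

## IV. Permanent chimera states as a consequence of trapping

We now examine the nonempty sealed sets. A *block* is a set of consecutive units.

**Theorem 2.** *Let $a<0$. A block of $L\ge1$ units is sealed if and only if*

$$
L\le1+2R\left(1-\frac{\sigma_c}{\sigma}\right). \tag{7}
$$

*For every nonempty sealed set $A$, the following hold.*

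(i) *The initial conditions that keep the active set $A$ forever contain an open subset of $\mathbb R^N$.*

(ii) *All $|A|$ Lyapunov exponents of $F_A$ are at least $\ln[(1-2\sigma)s]>\ln2$.*

(iii) *$F_A$ has a unique absolutely continuous invariant probability measure $\mu_A$. It describes the time averages of Lebesgue almost every orbit. For distinct $i,j\in A$ and all $\delta>0$,*

$$
\mu_A\{|x_i-x_j|\le\delta\}\le K_0\,\delta .
$$

*Proof.* The largest number of active neighbors in a block is $\min\{L-1,2R\}$, which gives Eq. (7). Part (i) follows from Theorem 1. By Eq. (4), the derivative of $F_A$ expands every vector by at least $(1-2\sigma)s$ in the maximum norm, which proves (ii).

For (iii), take time averages of the densities evolved from the uniform one. They have bounded variation by Lemma 1, so a subsequence converges in $L^1$. The limit is invariant and satisfies $V_i\le K_0$ for all $i$. Equation (5) gives the stated bound.

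It remains to show that an invariant set $S\subset J^A$ of positive Lebesgue measure has full measure. Cylinders shrink to points. By martingale convergence, the cylinders in which $S$ has relative measure at least $1-\varepsilon$ have total mass tending to that of $S$. By Lemma 2(i), for large $t$ one of them has an image containing a cube of side $u$, with $u$ independent of $\varepsilon$.

Affine maps preserve relative measure, so the complement of $S$ has measure at most $\varepsilon|J|^{|A|}$ in this cube. Letting $\varepsilon\to0$ and using compactness, we find a cube in which $S$ has full measure. By Lemma 2(ii), $S$ has full measure in $\Omega_A$, and hence in $J^A=F_A^{-1}\Omega_A$. Uniqueness and the claim about time averages now follow from Birkhoff's theorem. ∎

For a sealed block with $L\ge2$ and $N>L+2R$, this is a chimera state of infinite lifetime. The $N-L-2R$ distant units are exactly synchronized, and the adjacent $2R$ units lie within $c\sigma$ of them. The block is chaotic and pairwise desynchronized, and its units stay within $\eta+c\sigma$ of the repeller of the isolated map. The constant $K_0$ does not depend on $N$, $R$, or $L$.

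For example, take the map $T$ of Sec. II with $a=-1/2$, $\eta=0.01$, $\sigma=0.05$, and $R=10$. An isolated unit has mean escape time $101$. In the network, blocks of up to $18$ units stay chaotic forever, while a block of $19$ almost surely loses a unit.

*Remark.* Permanence requires neither linear branches nor a flat attracting part. Suppose only that $f$ is piecewise $C^1$ and maps $J$ into $[0,1+\eta]$ with $|f'|\ge s$. Let $a<0$ be a fixed point with $|f'|\le1/2$ on an interval $U=[a-d,a+d]$ disjoint from $J$. Assume $(c+d)\sigma\le\min\{\ell,d/2\}$, and Eq. (6) with $a+d/2$ in place of $a$. The same bounds show that $J^A\times U^{A^c}$ is forward invariant.

If a tangent vector satisfies $\|v_{A^c}\|_\infty\le\|v_A\|_\infty$, then $w=f'v$ satisfies $\|w_{A^c}\|_\infty\le\|w_A\|_\infty/4$. After coupling, the active part has norm at least $(1-2\sigma)\|w_A\|_\infty$, and the rest has norm at most $(1/4+\sigma)\|w_A\|_\infty$. This cone is therefore invariant and expanded, and $|A|$ Lyapunov exponents remain positive.

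## V. Interaction between the coherent and incoherent domains

We return to the units in Eq. (2) and ask how fast an unsealed domain erodes. From now on, $\eta=\alpha\sigma$ with $\alpha>0$ fixed, so that leakage and coupling have comparable strength. We restrict $\sigma$ to $(0,\sigma_1]$, where $\sigma_1\le1/\alpha$ satisfies Eq. (3), and use the values of $\gamma$ and $K_0$ at $\sigma_1$.

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, put $\beta=\alpha+a-1$, and define

$$
r(k)=\mathbb E\Big(\beta-\frac1{2R}\sum_{j=1}^k(a-U_j)\Big)_+ . \tag{8}
$$

Integrating the distribution function of a sum of uniform variables gives

$$
r(k)=\frac1{2R\,(k+1)!}\sum_{j=0}^k(-1)^j\binom kj\big(2R\beta-k(a-1)-j\big)_+^{k+1}.
$$

The *lifetime* $\tau$ is the first time at which $A_t=\emptyset$.

**Theorem 3.** *Fix $N$, $R$, and $K$. Consider initial ensembles with $m_0=1$ and $V_0\le K$, supported in $\{x_i\ge-c\sigma\}$. As $\sigma\to0$, the finite-dimensional distributions of $(A_{\lfloor\theta/\sigma\rfloor})_{\theta\ge0}$ converge, uniformly over these ensembles, to those of the following Markov process: each active unit with $k$ active neighbors is removed at rate $r(k)$. If $a>1$, the law and the mean of $\sigma\tau$ also converge to those of the extinction time of this process.*

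The rates do not depend on $T$. The proof rests on the fact that the densities become flat away from the endpoints.

Let $g_t^A$ be the sum of the pieces labeled $A$, and let $p_t(A)$ be its mass. Define $D_t(\delta)$ like $V_t$, using the $g_t^A$ and counting only the part of $|\partial_ig_t^A|$ in the slab $\delta<x_i<1-\delta$. Below, $C$ and the $O(\cdot)$ constants do not depend on $t$, $\sigma$, or $\delta$.

**Lemma 3.** *For $0<\delta<1/4$ there is $n$ such that, for all sufficiently small $\sigma$ and all $t\ge n$,*

$$
D_t(\delta)\le\delta,\qquad \big\|g_t^A-p_t(A)1_{[0,1]^A}\big\|_1\le C\delta .
$$

*If the initial density is uniform on $[0,1]^{A_0}$, this holds for all $t\ge0$.*

*Proof.* Let $\Lambda$ be twice the largest absolute slope of $T$, and suppose $c\sigma<\delta/2\Lambda$. We trace the variation in the slab backward through the three stages.

Stage 3 adds nothing. Stage 2 displaces points by at most $c\sigma$, so the slab comes from $\delta/2<y_i<1-\delta/2$. The matrix $B-\mathrm{Id}$ has column sums $O(\sigma)$, so its contribution is $O(\sigma)$ by Lemma 1.

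In stage 1, every branch covers the latter interval. No new jumps arise there, and existing variation is divided by at least $s$. Since $f(x)\le\Lambda\min\{|x|,1-x\}$ on $J$, the relevant preimages lie in $(\delta/2\Lambda,1-\delta/2\Lambda)$ or below $-\delta/2\Lambda$. The density vanishes in the second region. Therefore

$$
D_{t+1}(\delta)\le s^{-1}D_t(\delta/2\Lambda)+C\sigma .
$$

Iterating $n$ times gives $D_t(\delta)\le s^{-n}(K+K_0)+2C\sigma$, provided $c\sigma<\delta(2\Lambda)^{-n}$. Choose first $n$ large and then $\sigma$ small. For a uniform initial density, $D_0=0$, so the bound also holds for $t<n$.

On the cube $(\delta,1-\delta)^A$, the Poincaré inequality bounds the $L^1$ distance of $g_t^A$ from its mean by $|A|D_t(\delta)$. By Eq. (5), the mass outside this cube is $O(\delta)$. ∎

*Proof of Theorem 3.* Unit $i\in A$ leaves $J$ exactly when $f(x_i)$ lies within $\sigma q$ of its maximum $1+\eta$, where

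$$
q=\Big(\alpha-\frac{1-h_i}{1-\sigma}\Big)_+ .
$$

The function $q$ is bounded and does not depend on $x_i$. With the other coordinates fixed, the exit set in $[0,1]$ has length $\sigma q/(1+\eta)$. It lies within $O(\sigma)$ of the maxima of $T$, hence in $(\delta,1-\delta)$ for small $\delta$ and $\sigma$. The exit set near $-\ell$ carries no mass.

On each line in direction $i$, replace $g_t^A$ by its mean $\bar g$ over $(\delta,1-\delta)$. The pointwise error is at most the variation on that segment. For $t\ge n$, Lemma 3 gives

$$
\mathbb P(A_t=A,\ i\notin A_{t+1})=\frac{\sigma}{1+\eta}\int\bar g\,q+O(\sigma\delta).
$$

The same lemma shows that $\bar g$ is within $O(\delta)$ of $p_t(A)1_{[0,1]^{A\setminus\{i\}}}$ in $L^1$. Under the uniform distribution, the $f(x_j)$ are independent and uniform on $[0,1+\eta]$. If $i$ has $k$ active neighbors, the probability above is thus

$$
\sigma\,[\,p_t(A)\,r(k)+O(\delta)\,].
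$$

A simultaneous second exit confines another coordinate to a set of length $O(\sigma)$. Inserting the indicator of this set in the same integral bounds its probability by $O(\sigma\delta)$.

With $\mathcal L$ the generator of the Markov process, we have shown that

$$
p_{t+1}=p_t+\sigma p_t\mathcal L+O(\sigma\delta),\qquad t\ge n .
$$

By Eq. (5), the first $n$ steps change $p_t$ by $O(n\sigma)$. Gronwall's inequality, followed by $\sigma\to0$ and $\delta\to0$, gives $p_{\lfloor\theta/\sigma\rfloor}-p_0e^{\theta\mathcal L}\to0$. Restricting to a prescribed active set at an observation time only discards pieces, so the estimate can be restarted there. This proves convergence of the finite-dimensional distributions. Since $\emptyset$ is absorbing, it also proves convergence of the law of $\sigma\tau$.

For the mean, choose $K'>\max\{K,K_0\}$, so that $\gamma(K'+s)<K'$. If $V_t\le K'm_t$, Eq. (5) gives $m_{t+1}\ge(1-C\sigma K')m_t$. Lemma 1 then gives $V_{t+1}\le K'm_{t+1}$ for small $\sigma$. Thus the convergence just proved applies, with constant $K'$, to the ensemble conditioned on survival up to any time.

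For $a>1$, all rates are at least $r(2R)>0$. Hence there is $\theta_0$ such that, for small $\sigma$, the mass $m_t$ at least halves every $\lfloor\theta_0/\sigma\rfloor$ steps. The variables $\sigma\tau$ have uniform exponential tails, and their means converge. ∎

For $a<0$, the rate $r(k)$ is nondecreasing in $k$, so coherent neighbors protect a chaotic unit. For $a>1$ it is decreasing, so the chaotic units protect one another. We now turn to this second case.

## VI. Lifetime of the transient chimera states

Let $a>1$ and $N\ge L+R$. Start a block of $L$ units uniformly in $[0,1]^L$ and the other units at $a$. By Theorem 1, the network synchronizes almost surely. By Theorem 3, the limit

$$
\mathcal T(L,R)=\lim_{\sigma\to0}\sigma\langle\tau\rangle
$$

exists. It does not depend on $N$, since the ends of the block do not interact around the ring. Define

$$
\psi(\lambda)=\lambda(a-1)-\ln\frac{1-e^{-\lambda}}{\lambda},\qquad
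I(\rho)=\sup_{\lambda\ge0}\{\rho\psi(\lambda)-\beta\lambda\},\qquad
\rho_*=\frac{\beta}{a-1/2}.
$$

The function $\psi(\lambda)=-\ln\mathbb Ee^{-\lambda(a-U_1)}$ is concave, is positive for $\lambda>0$, and has $\psi'(0)=a-1/2$. Since $\beta>a-1$, the supremum is attained for $0\le\rho\le1$. It follows that $I$ vanishes up to $\rho_*$ and increases strictly afterward.

We assume $\rho_*<1/2$, which implies $\alpha<1/4$. For instance, $a=1.1$ and $\alpha=0.1$ give $\rho_*=1/3$.

**Theorem 4.**

(i) *Distribution. If $L\le R+1$, then $\sigma\tau$ converges in law to a sum of independent exponential variables with rates $j\,r(j-1)$, $j=1,\dots,L$. In particular,*

$$
\mathcal T(L,R)=\sum_{j=1}^L\frac1{j\,r(j-1)} .
$$

(ii) *Optimal range. If $L\to\infty$ and $R/L\to\kappa\in(0,\infty)$, then*

$$
\frac{\ln\mathcal T(L,R)}{L}\to G(\kappa)=\begin{cases}2\kappa\,I(1/2),&\kappa\le1,\\[1mm] \sup_{\lambda\ge0}\{\psi(\lambda)-2\kappa\beta\lambda\},&\kappa\ge1.\end{cases} \tag{9}
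$$

*The function $G$ increases strictly up to $\kappa=1$, decreases strictly up to $\kappa=1/(2\rho_*)$, and vanishes beyond. Every maximizer $R_{\rm opt}$ of $\mathcal T(L,\cdot)$ satisfies $R_{\rm opt}/L\to1$.*

(iii) *Abrupt termination. Let $L\le R+1$, $L\to\infty$, and $L/2R\to\rho>\rho_*$. For any $0<\varepsilon<1$, the fraction of its lifetime that the limit process spends with fewer than $(1-\varepsilon)L$ active units tends to zero in probability.*

(iv) *Fixed range. With $H_L=\sum_{j=1}^L1/j$, we have $H_L/r(0)\le\mathcal T(L,R)\le H_L/r(2R)$.*

*Proof.* (i) All active units are mutual neighbors. When $j$ of them remain, the total removal rate is $j\,r(j-1)$.

(ii) Put $S_k=\sum_{j\le k}(a-U_j)$. For every $\varepsilon>0$,

$$
\varepsilon\,\mathbb P\big(S_k\le2R(\beta-\varepsilon)\big)\le r(k)\le\beta\,\mathbb P(S_k\le2R\beta).
$$

Cramér's theorem [21] states that, for $z>a-1$,

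$$
-k^{-1}\ln\mathbb P(S_k\le kz)\to\sup_{\lambda\ge0}\{\psi(\lambda)-z\lambda\}.
$$

The limit is continuous in $z$. Therefore

$$
r(k)=e^{-2R\,I(\rho)+o(R)}\qquad\text{when }R\to\infty,\ k/2R\to\rho\in(0,1]. \tag{10}
$$

Let $k_*=\min\{L-1,R\}$. Initially every unit of the block has at least $k_*$ active neighbors, so the first removal occurs at rate at most $Lr(k_*)$. At every later time, the leftmost survivor has at most $k_*$ active neighbors, so the total rate is at least $r(k_*)$. Hence

$$
\frac1{L\,r(k_*)}\le\mathcal T(L,R)\le\frac L{r(k_*)} . \tag{11}
$$

Equations (10) and (11) give Eq. (9). For $1\le\kappa<1/(2\rho_*)$, the supremum is attained at a positive $\lambda$, which gives the strict decrease.

For $L\ge2$ and $R\ge L-1$, part (i) and Eq. (8) show that $\mathcal T$ decreases strictly in $R$. Thus $R_{\rm opt}\le L-1$. Requiring all $U_j\ge1-\alpha$ in Eq. (8) gives $r(R)\ge\frac12\beta\alpha^R$. By Eq. (11), the limit in Eq. (9) is then zero when $R/L\to0$. Since $G(\kappa)<G(1)$ for $\kappa<1$, the only limit point of $R_{\rm opt}/L$ is $1$.

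(iii) The first holding time is exponential with mean $e^{2RI(\rho)+o(R)}$. The time spent below $(1-\varepsilon)L$ has mean at most $e^{2RI((1-\varepsilon)\rho)+o(R)}$. The second exponent is strictly smaller, so the ratio of the two times tends to zero in probability.

(iv) With $j$ survivors, the total rate lies between $j\,r(2R)$ and $j\,r(0)$. ∎

The optimum has a simple origin. While $R<L$, a larger range averages over more chaotic neighbors, and the fluctuations that allow escape become rarer. Once $R>L$, it adds only coherent neighbors, which weaken the trap. Part (iii) is the $S$-type termination of Ref. [6]. Parts (ii) and (iv) show that the lifetime grows exponentially with $L$ at a fixed ratio $R/L<1/(2\rho_*)$, but only logarithmically at fixed $R$.

In Theorem 4, the limit $\sigma\to0$ is taken first. Our last result shows that growth faster than any power of $R$ also occurs at a fixed coupling.

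**Theorem 5.** *Let $\rho_*<\rho\le1/2$. There are $\sigma_0,\omega,R_0>0$ such that the following holds whenever $\sigma\le\sigma_0$, $R\ge R_0$, and $2\rho R\le L-1\le R$. With probability at least $1-e^{-\omega\sqrt R}$, the whole block stays active up to time $e^{\omega\sqrt R}$.*

*Proof.* While the block is intact, its units obey a common equation,

$$
x_i^{t+1}=(1-\sigma')f(x_i^t)+\sigma w^t,\qquad w^t=\frac{L}{2R}\,\bar y^t+\Big(1-\frac{L-1}{2R}\Big)a . \tag{12}
$$

Here $\sigma'=\sigma(1+1/2R)$, and $\bar y^t$ is the mean of $f(x_j^t)$ over the block. If $0\le w^t\le1-\alpha$, the right-hand side lies in $[0,1]$. So no unit leaves until after the first time $t_*$ at which $w^t>1-\alpha$. Since $\rho>\rho_*$, there is $\varepsilon>0$ such that, for large $R$, necessarily $\bar y^{t_*}>1/2+3\varepsilon$.

*Prescribed forcing.* Consider a single unit $\xi$ obeying the first equation in (12), with any prescribed sequence $w^t\in[0,1-\alpha]$. The proofs of Lemmas 1 and 3 apply to it, because $1/(1-\sigma')\le1/(1-2\sigma)$ and the coupling displaces points by at most $c\sigma$. We thus obtain $n$ and $\sigma_0$, independent of $R$ and of the sequence, such that

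$$
\mathbb Ef(\xi^t)\le1/2+\varepsilon
$$

for $\sigma\le\sigma_0$ and $t\ge n$, provided the initial variation is at most $4+K_0$. For a uniform start on $[0,1]$, this holds for all $t$.

Let $\nu\ge n$ and $u=1/\lceil\gamma^{n-\nu}\rceil$. A uniform density on an interval of length $u$ has variation at most $4+K_0$ after $\nu-n$ steps. Hence the bound on the mean also holds at time $\nu$ for such a start.

*Comparison.* To estimate $\mathbb P(t_*=t)$ for $t\ge\nu$, take the density of the intact block at time $t-\nu$. Replace it by its averages on a grid of cubes of side $u$. By Lemma 1 and the Poincaré inequality, the $L^1$ error is at most $(2+K_0)Lu$.

For an orbit with $t_*=t$, round the next $\nu$ values of $w$ down to multiples of $\zeta=\varepsilon\Lambda^{-\nu-1}$. Drive the units from the same starting point with this rounded sequence. Since $f$ is $\Lambda$-Lipschitz on $[0,1]$, the two orbits differ by at most $\zeta\Lambda^\nu$ after $\nu$ steps. The driven units therefore have an empirical mean of $f$ above $1/2+2\varepsilon$.

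For a fixed sequence and a uniform start in a grid cube, the driven units are independent, and $0\le f\le2$. Hoeffding's inequality [22] bounds the probability of this deviation by $e^{-\varepsilon^2L/2}$. There are at most $(1+1/\zeta)^\nu\le e^{C\nu^2}$ rounded sequences, with $C$ independent of $R$ and $L$. Thus

$$
\mathbb P(t_*=t)\le(2+K_0)L\gamma^{\nu-n}+e^{C\nu^2-\varepsilon^2L/2}.
$$

For $t<\nu$, the same comparison starts at time zero and needs no grid. Take $\nu=\lfloor\delta\sqrt R\rfloor$, with $\delta$ so small that $C\nu^2\le\varepsilon^2L/4$. For some $\omega>0$ and all large $R$, the bound is at most $e^{-3\omega\sqrt R}$. Summing over $t\le e^{\omega\sqrt R}$ completes the proof. ∎

## VII. Conclusions

We have proved that trapping near a chaotic repeller produces chimera states in a nonlocally coupled ring. For the units considered, the position of the attractor selects one of two outcomes:

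(i) For $a<0$ and $\sigma\ge\sigma_c$, the coherent domain closes the escape route. Blocks up to the exact width in Eq. (7) form chimera attractors. These permanent states are an addition to the two transient types of Ref. [6].

(ii) For $a>1$, almost every chimera ends in synchronization. At weak coupling its lifetime follows from the rates in Eq. (8). When $\rho_*<1/2$, the mean lifetime has the exponent in Eq. (9), which is largest when the coupling range equals the width of the domain.

The theorems have three limitations. They do not cover the Duffing oscillator or the logistic map. In our class the coherent domain is never invaded, so $D$-type chimeras do not occur, and the initial width is prescribed rather than generated by a single perturbation. Finally, at fixed coupling we prove only the lower bound $e^{\omega\sqrt R}$, whereas the weak-coupling law suggests exponential growth in $R$.

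## Data availability statement

This work is analytical, and no data were generated.
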